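\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{braket,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}

\title{On the complete stellar hierarchy and the most localized states in the discrete cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
States on the discrete cylinder were recently ranked by the number of zeros of their stellar function, and examples suggested that this rank says little about localization. We complete the hierarchy and determine how it limits localization. The rank of any state, pure or mixed, is the bandwidth of its density matrix in the orbital angular momentum basis, and the top level splits into a continuum of zero densities. We find all bounded operators that do not raise the rank. Our main result reverses the Lieb--Wehrl theorem of the plane. For the Wehrl entropy, the inverse participation ratio, and every $L^r$ norm of the Husimi distribution with $1<r<\infty$, most localized states exist, all of them have infinitely many zeros, and none of them is a coherent state. For integer $r\ge2$ we obtain a sharp law: each additional zero strictly improves the best localization, and the best state with $N$ zeros misses the optimum by $e^{-N^2/4+O(N)}$. The optimal states then have, asymptotically, one zero for every two units of angular momentum.
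\end{abstract}

\maketitle

\section{Introduction}

Phase-space distributions offer two simple ways of describing a quantum state: by the points where they vanish, and by how widely they spread. The first goes back to Majorana's constellations for spins~\cite{Majorana}, and the second to Wehrl's entropy of the Husimi distribution~\cite{Wehrl}. Both make sense on the discrete cylinder $\Z\times\mathbb S^1$, the phase space of an angle and its orbital angular momentum (OAM), which describes twisted photons and Josephson junctions~\cite{Kowalski,Fabre23}.

On the plane the two descriptions single out the same states. The number of zeros, or stellar rank, grades non-Gaussianity, and coherent states have rank zero~\cite{Chabaud}. Lieb proved that coherent states also minimize the Wehrl entropy and maximize the $L^r$ norms of the Husimi distribution~\cite{Lieb}, and Carlen proved that no other state does~\cite{Carlen}. Coherent states are optimal on the sphere as well~\cite{LiebSolovej,Frank}.

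For the discrete cylinder, the stellar function built on wrapped coherent states was introduced in~\cite{Fabre23}. Fabre~\cite{Fabre26} then set up a hierarchy by number of zeros, constructed states of every finite rank, and gave families of operations that conserve the rank. Comparing several families of states, he observed that a wrapped coherent state can be more localized than an OAM eigenstate, and concluded that the hierarchy largely fails to govern localization. A sequel on the double cylinder counts only the zeros at integer heights~\cite{Zlotak}. These comparisons leave open which states are the most localized, overall or at a given rank. Nicola's solution of the Wehrl problem on groups such as $\Z$~\cite{Nicola} does not decide this either. His bound is attained only when the fiducial vector is a stabilizer state, which the wrapped Gaussian is not.

Here we first complete the hierarchy of~\cite{Fabre26}. We compute the rank of every pure or mixed state (Result~1), find all operators that create no zeros, for both ways of counting (Result~2), and order the states of infinite rank by their density of zeros (Result~3).

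We then show that the hierarchy does govern the best achievable localization, in the direction opposite to the plane. For every R\'enyi order $1\le r<\infty$, each optimal state has infinite rank and is not coherent (Result~4). For integer $r\ge2$ we find how much each zero contributes, with matching upper and lower bounds (Result~5).

The closest mathematical work concerns the cubic lowest Landau level equation, a continuous counterpart of our case $r=2$. Aftalion, Blanc and Nier used a highest-degree argument to show that ground states of a rotating condensate have infinitely many zeros~\cite{ABN}. Stationary solutions with finitely many zeros were classified on the plane in~\cite{GGT} and on a strip in~\cite[Sec.~3.6]{GST}. The degree argument needs a polynomial nonlinearity. For the Wehrl entropy and noninteger $r$ we replace it by an argument on branch points.

Section~\ref{sec:hier} treats the hierarchy and Sec.~\ref{sec:loc} treats localization. The longer proofs are in the appendices. Positive constants $c,C$ may change from line to line.

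\section{Completion of the number of zeros hierarchy in the cylinder}\label{sec:hier}

\subsection{Coherent states and stellar representation}

Let $\ket n$, $n\in\Z$, be the OAM basis and $\psi_n=\braket{n|\psi}$. Up to a global phase, displacements act as $\hat D\ket n=e^{-in\alpha}\ket{n+m}$. Parity acts as $\hat\Pi\ket n=\ket{-n}$. The wrapped coherent states~\cite{Kowalski,Fabre23,Fabre26} are
\begin{equation}
\ket{\ell,\phi}=\sum_n g_{n-\ell}\,e^{-in\phi}\ket n,\qquad
g_n=\frac{e^{-n^2/2}}{\sqrt\varpi},\qquad \varpi=\sum_n e^{-n^2}.
\end{equation}
They resolve the identity on $X=\Z\times\mathbb S^1$ with the measure $\int_X=\sum_\ell\int_0^{2\pi}d\phi/2\pi$. The stellar function $H_\psi$ is defined by
\begin{equation}
F_\psi(\ell,\phi)=\braket{\ell,\phi|\psi}=g_\ell\,H_\psi(e^{\ell+i\phi}),\qquad
H_\psi(\xi)=\sum_n\psi_n e^{-n^2/2}\xi^n .
\end{equation}
It is holomorphic on $\mathbb C^*=\mathbb C\setminus\{0\}$, and we identify $X$ with the union of the circles $|\xi|=e^\ell$. By Cauchy--Schwarz, for $|\xi|=e^x$,
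\begin{equation}\label{eq:eval}
c\,e^{x^2/2}\le\sup_{\|\psi\|=1}|H_\psi(\xi)|\le C\,e^{x^2/2}.
\end{equation}

As in~\cite[Sec.~II\,C]{Fabre26}, the rank $\rk\psi$ is the number of zeros of $H_\psi(e^z)$ in one period strip. Equivalently, it counts the zeros of $H_\psi$ in $\mathbb C^*$ with multiplicity. The rank of a density operator $\hat\rho$ is the least $N$ such that $\hat\rho$ is a mixture of pure states of rank at most $N$.

\subsection{Exact rank of pure and mixed states}

The Husimi distribution has the multipole expansion
\begin{equation}\label{eq:multipole}
Q_\rho(\ell,\phi)=\braket{\ell,\phi|\hat\rho|\ell,\phi}=\sum_k q_k(\ell)e^{ik\phi},\qquad
q_k(\ell)=\sum_n\rho_{n+k,n}\,g_{n+k-\ell}\,g_{n-\ell}.
\end{equation}
Thus $q_k$ is the convolution of the $k$th diagonal of $\hat\rho$, which is summable, with a sampled Gaussian. The Fourier series of that Gaussian is analytic and nonzero, so it vanishes at finitely many points at most. Hence $q_k$ determines the $k$th diagonal, and $Q_\rho$ determines $\hat\rho$.

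\result{1} \textit{For every state,}
\begin{equation}\label{eq:rank}
\rk\hat\rho=\sup\{|n-m|:\rho_{nm}\ne0\}=\sup\{k:q_k\not\equiv0\}.
\end{equation}

For pure states this is the usual application of Hadamard's theorem, for which we claim no novelty (compare~\cite{Chabaud,GST}). Suppose $H_\psi$ has finitely many zeros, and let $P$ be the monic polynomial with these zeros. By Eq.~\eqref{eq:eval}, $H_\psi(e^z)/P(e^z)$ is a zero-free entire function of order at most two, hence the exponential of a polynomial. Periodicity forces $H_\psi\propto\xi^kP$ with $k\in\Z$. Conversely, a Laurent polynomial whose extreme exponents differ by $N$ has $N$ zeros in $\mathbb C^*$.

Mixed states are treated in Appendix~\ref{app:mixed}. Their rank is read off the highest angular multipole, with no optimization over decompositions.

\subsection{Transformations that do not create zeros}

\result{2} \textit{Let $\hat K$ be a bounded operator.}

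(a) \textit{One has $\rk\hat K\psi\le\rk\psi$ whenever $\hat K\psi\neq0$ if and only if $\hat K\ket n=c_n\ket{f(n)}$, where $|f(n)-f(m)|\le|n-m|$ whenever $c_nc_m\ne0$. The unitaries of this kind are exactly the maps $\ket n\mapsto e^{i\alpha_n}\ket{m\pm n}$, with arbitrary phases $\alpha_n$, and they conserve the rank.}

(b) \textit{Suppose the range of $\hat K$ has dimension at least two. Then $\hat K$ preserves the absence of zeros on $X$ if and only if it is a nonzero multiple of $\hat D$ or $\hat D\hat\Pi$ for some displacement $\hat D$.}

\medskip
In (a), necessity follows by applying Eq.~\eqref{eq:rank} to the images of $\ket n$ and $\ket n+\ket m$, and sufficiency is immediate from the same equation. For a unitary, $f$ is a bijection with $|f(n+1)-f(n)|=1$, so $f(n)=m\pm n$. Part (b) is proved in Appendix~\ref{app:rigid}.

The two ways of counting therefore behave very differently. The twist $\ket n\mapsto e^{i\nu n^2/2}\ket n$ conserves the rank for every real $\nu$. Unless $\nu\in2\pi\Z$, however, it creates zeros on $X$ for some input. The counts also differ for the non-normalizable phase eigenstate. Its stellar function $\sum_ne^{-n^2/2}\xi^n$ vanishes exactly at $\xi=-e^{k+1/2}$, $k\in\Z$. Its place at the bottom of the hierarchy in~\cite{Fabre26} thus refers to the count on $X$ only.

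\subsection{The top of the hierarchy}

Let $\mathcal N(x)$ be the number of zeros whose height $\ln|\xi|$ lies between $0$ and $x$. Define the density of zeros and the decay rate of the OAM spectrum by
\begin{equation}
\delta=\limsup_{|x|\to\infty}\frac{2}{x^2}\Big|\int_0^x\mathcal N(y)\,dy\Big|,\qquad
\kappa=\liminf_{|n|\to\infty}\frac{-\ln|\psi_n|^2}{n^2}\in[0,\infty].
\end{equation}

\result{3} \textit{Every pure state satisfies $\delta=1/(1+\kappa)$. If $|\psi_n|=e^{-n^2/2+O(1+|n|)}$, then more precisely $\mathcal N(x)=|x|/2+O(\sqrt{|x|})$ as $|x|\to\infty$.}

\medskip
This is a two-sided form of the classical coefficient formula for the logarithmic type of an entire function~\cite{BergPedersen}; a proof is given in Appendix~\ref{app:density}. Every $\delta\in[0,1]$ occurs. The wrapped coherent state has $\delta=1/2$, halfway up the top level. States with a tail slower than every Gaussian, such as von Mises states, have the maximal density $\delta=1$.

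\section{Localization at a given number of zeros}\label{sec:loc}

\subsection{R\'enyi--Wehrl entropies and their minimizers}

The three phase-space measures of~\cite{Fabre26} belong to one family. Set
\begin{equation}
I_r=\int_XQ^r,\qquad S_r=\frac{\ln I_r}{1-r}\quad(r>1),\qquad S_1=-\int_XQ\ln Q .
\end{equation}
Then $S_1$ is the Wehrl entropy, $\|Q\|_r=I_r^{1/r}$, and the inverse participation ratio is $\mathrm{IPR}=1/I_2$ by Parseval's identity. Smaller $S_r$ means stronger localization. Define
\begin{equation}
s_r(N)=\inf\{S_r(\hat\rho):\rk\hat\rho\le N\},\qquad N=0,1,\dots,\infty .
\end{equation}
By Jensen's inequality it suffices to consider pure states. For finite $N$ the infimum is attained, since by Result~1 and displacement invariance it runs over a finite-dimensional sphere.

\result{4} \textit{Let $1\le r<\infty$.}

(a) \textit{$S_r$ attains its minimum over all states, and every minimizer is pure.}

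(b) \textit{No pure state of finite rank is even a local minimizer. Hence every minimizer has infinitely many zeros, and $s_r(N)>s_r(\infty)$ for all finite $N$.}

(c) \textit{No wrapped coherent state is a minimizer, or even a stationary point.}

\medskip
Part (a) is proved in Appendix~\ref{app:exist}. For the other two parts, vary a state of finite entropy to $\psi+\epsilon\ket n$ with $\epsilon\in\mathbb C$, and normalize. Differentiation under the integral is allowed, because $|w|^{2r}$ and $|w|^2\ln|w|^2$ are $C^1$ functions of $w$, $F_\psi$ is bounded, and $F_{\ket n}$ is integrable. Stationarity gives
\begin{equation}\label{eq:EL}
T_n(\psi)\equiv\int_Xg_{n-\ell}\,e^{-in\phi}\,Q_\psi^{\,r-1}F_\psi=\lambda\psi_n ,
\end{equation}
with $\lambda=I_r(\psi)$. For $r=1$, the factor $Q_\psi^{\,r-1}$ is replaced by $\ln Q_\psi$, and $\lambda=-S_1(\psi)$.

\subsection{OAM eigenstates and their finite superpositions}\label{sec:OAM}

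Appendix~\ref{app:finite} shows that no state of finite positive rank satisfies Eq.~\eqref{eq:EL}. To prove Result~4(b) it remains to exclude rank zero, that is, the state $\ket0$.

Perturb it to $\ket0+\epsilon(\ket1+\ket{-1})$ with $\epsilon>0$ small. The stellar function is $1+u$, where $u=\epsilon e^{-1/2}(\xi+\xi^{-1})$. Uniformly in $u\in\mathbb C$,
\begin{align}
|1+u|^{2r}&=1+2r\operatorname{Re}u+r^2|u|^2+r(r-1)\operatorname{Re}u^2+O(|u|^3+|u|^{2r+2}),\\
|1+u|^2\ln|1+u|^2&=2\operatorname{Re}u+2|u|^2+\operatorname{Re}u^2+O(|u|^3).\label{eq:logexp}
\end{align}
Let $\langle\cdot\rangle_r$ denote the average over $\ell\in\Z$ with weights proportional to $e^{-r\ell^2}$, and let $a_r=\langle e^{2\ell-1}\rangle_r$. For $r>1$ the normalized state has
\begin{equation}\label{eq:second}
\frac{I_r}{I_r(\ket0)}=1+2r\epsilon^2\Big[ra_r+\frac{r-1}{e}-1\Big]+O(\epsilon^3).
\end{equation}
Put $\sigma=r-1$. The shift $\ell\to\ell+1$ gives $a_r=e^{-\sigma}\langle\cosh2\sigma\ell\rangle_r\ge e^{-\sigma}$. The bracket is therefore at least
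\begin{equation}
(1+\sigma)e^{-\sigma}+\frac\sigma e-1=\int_0^\sigma\big(e^{-1}-te^{-t}\big)\,dt>0 .
\end{equation}

For $r=1$, write $S_1=\ln\varpi+\int_X\ell^2Q-\int_Xg_\ell^2|H|^2\ln|H|^2$. To second order, the first integral increases by $2\epsilon^2$. By Eq.~\eqref{eq:logexp}, the second equals $(2+2/e)\epsilon^2$ after normalization. Thus $S_1=S_1(\ket0)-2\epsilon^2/e+O(\epsilon^3)$. For every $r\ge1$ the entropy decreases, which completes Result~4(b).

We will also need that a single zero already helps when $r\ge2$ is an integer. For $\ket0+\epsilon\ket1$, the ratio in Eq.~\eqref{eq:second} becomes $1+r\epsilon^2(ra_r-1)+O(\epsilon^3)$. Since $a_r=e^{-1}\langle\cosh2\ell\rangle_r\ge e^{-1}$, we have $ra_r>1$ for $r\ge3$. For $r=2$, keeping only $|\ell|\le1$ in the numerator gives $\langle\cosh2\ell\rangle_2>2/\sum_\ell e^{-2\ell^2}>2/1.28>e/2$. Hence
\begin{equation}\label{eq:onezero}
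s_r(1)<s_r(0),\qquad r=2,3,\dots
\end{equation}

\subsection{Wrapped coherent states}

For integer $r\ge2$, Result~4(c) follows from an exact computation. Integration over $\phi$ gives
\begin{equation}\label{eq:kernel}
I_r(\psi)=\sum_{\bm m,\bm n}W(\bm m,\bm n)\prod_{i=1}^r\psi_{m_i}\bar\psi_{n_i},\qquad
W(\bm m,\bm n)=\sum_\ell\prod_{i=1}^rg_{m_i-\ell}\,g_{n_i-\ell},
\end{equation}
where $\bm m,\bm n\in\Z^r$ satisfy $\sum m_i=\sum n_i$. The coefficient $T_n(\psi)$ is the same sum with $n_1=n$ fixed and the factor $\bar\psi_{n_1}$ removed. Let $\gamma_a=\sum_ng_n^2e^{2\pi ian/r}$, which is positive by Poisson summation. Define
\begin{equation}
P_k=\sum_\ell\ \sum_{m_1+\dots+m_r=k}\ \prod_ig_{m_i-\ell}^2=\frac1r\sum_{a=0}^{r-1}\gamma_a^{\,r}e^{-2\pi iak/r}\le P_0 .
\end{equation}
When $\sum m_i=\sum n_i$, one has $\prod g_{m_i}g_{n_i-\ell}=\prod g_{m_i-\ell}g_{n_i}$. For the coherent state $\psi=g$ this yields
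\begin{equation}\label{eq:Tg}
\frac{T_n(g)}{g_n}=\sum_{n_2,\dots,n_r}P_{n+n_2+\dots+n_r}\prod_{j\ge2}g_{n_j}^2
=\frac1r\sum_{a=0}^{r-1}\gamma_a^{\,2r-1}e^{-2\pi ian/r}.
\end{equation}
The right side depends on $n$, so Eq.~\eqref{eq:EL} fails. The Wehrl entropy and noninteger $r$ are treated in Appendix~\ref{app:coherent}.

The same quantities bracket the optimum. As for integer moments of spin states~\cite{Schupp}, we apply Cauchy--Schwarz at fixed total angular momentum:
\begin{equation}
I_r(\psi)=\sum_{\ell,k}\Big|\sum_{m_1+\dots+m_r=k}\prod_i\psi_{m_i}g_{m_i-\ell}\Big|^2
\le\sum_kP_k\sum_{m_1+\dots+m_r=k}\prod_i|\psi_{m_i}|^2\le P_0 .
\end{equation}
Since $I_r(g)=\sum_ng_nT_n(g)$, Eq.~\eqref{eq:Tg} then gives
\begin{equation}
\frac1r\sum_{a=0}^{r-1}\gamma_a^{\,2r}=I_r(g)<\max I_r\le\frac1r\sum_{a=0}^{r-1}\gamma_a^{\,r}.
\end{equation}
For $r=2$ we have $\gamma_0=1$ and $\gamma_1\approx0.1696$, so $1.944<\min\mathrm{IPR}<1.999$. The general bound of~\cite{Nicola} gives $\mathrm{IPR}\ge1$.

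\subsection{Localization gained with each zero}

\result{5} \textit{Let $r\ge2$ be an integer.}

(a) \textit{The optimal entropies decrease strictly: $s_r(0)>s_r(1)>s_r(2)>\cdots$.}

(b) \textit{There is a constant $C$, depending only on $r$, such that for all $N\ge1$}
\begin{equation}\label{eq:law}
e^{-N^2/4-CN}\le s_r(N)-s_r(N+1)\le s_r(N)-s_r(\infty)\le e^{-N^2/4+CN}.
\end{equation}

(c) \textit{Up to a displacement and a global phase, every minimizer of $S_r$ has positive coefficients $\psi_n=e^{-n^2/2+O(1+|n|)}$. Its zeros satisfy $\mathcal N(x)=|x|/2+O(\sqrt{|x|})$.}

\medskip
The proof occupies Appendix~\ref{app:integer}. It also gives, for every real $r>1$, the one-sided bound
\begin{equation}\label{eq:realr}
s_r(N)-s_r(\infty)\le e^{-(1-1/r)N^2/4+CN},\qquad N\ge1 .
\end{equation}
Since $s_r(N)$ is an infimum over mixed states too, localization witnesses rank: any state with $S_r<s_r(N)$ has rank above $N$. By (a), these witnesses separate every pair of consecutive levels.

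Finally, consider several cylinders with product coherent states, such as the double cylinder of~\cite{Zlotak}. The Husimi distribution factorizes as $Q_\rho(x,y)=Q_{\rho_1}(x)Q_{\rho_x}(y)$. Here $\hat\rho_1$ is the reduced state of the first cylinder, and $\hat\rho_x$ is the conditional state of the others. Hence $S_r(\hat\rho)\ge S_r(\hat\rho_1)+\inf_xS_r(\hat\rho_x)$. By induction, the minimum on $d$ cylinders is $d\,s_r(\infty)$. At a minimizer $\hat\rho_1$ is itself optimal, hence pure, so $\hat\rho$ is a product. The minimizers are therefore exactly the products of single-cylinder minimizers.

\section{Conclusion}

On the discrete cylinder the stellar rank is the OAM bandwidth, and the operators that do not raise it are explicit. The rank also limits localization. At every finite R\'enyi order $r\ge1$ the optimum requires infinitely many zeros, and the analogue of the Lieb--Wehrl theorem fails for wrapped coherent states. These states become optimal only for $r=\infty$, by Cauchy--Schwarz. At integer orders $r\ge2$, Eq.~\eqref{eq:law} gives the value of each additional zero.

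We have not found a closed form for the minimizers, nor shown that they are unique up to symmetries. For the Wehrl entropy and noninteger $r$, their density of zeros and the sharp analogue of Eq.~\eqref{eq:law} remain open.

\section*{Data availability}
This work is analytical. No data or simulations were produced.

\appendix

\section{Analytic structure of the hierarchy}

\subsection{Mixed states}\label{app:mixed}

By the pure case, a mixture of states of rank at most $N$ has $\rho_{nm}=0$ for $|n-m|>N$. For the converse we use the Wold decomposition, the infinite form of the Cholesky factorization of a band matrix.

Assume $\rho_{nm}=0$ for $|n-m|>N$. Let $v_n=\hat\rho^{1/2}\ket n$, and let $E_n$ be the closed span of $\{v_m:m\le n\}$. Then $v_m\perp E_n$ for $m>n+N$. A vector in $\bigcap_nE_n$ is thus orthogonal to every $v_m$, and so vanishes.

Each space $E_n\ominus E_{n-1}$ has dimension at most one. Choose a unit vector $u_n$ in it whenever it is nonzero. These vectors form an orthonormal basis of the closure of the range of $\hat\rho^{1/2}$, so
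\begin{equation}
\hat\rho=\sum_n\hat\rho^{1/2}\ket{u_n}\bra{u_n}\hat\rho^{1/2}.
\end{equation}
The coefficient $\braket{m|\hat\rho^{1/2}|u_n}=\braket{v_m|u_n}$ vanishes unless $n\le m\le n+N$. Each term therefore has stellar rank at most $N$. The second equality in Eq.~\eqref{eq:rank} follows from the remark after Eq.~\eqref{eq:multipole}.

\subsection{Operators that create no zero on $X$}\label{app:rigid}

Displacements and parity permute the points of $X$, which proves sufficiency in Result~2(b). Necessity is a statement of Gleason--Kahane--\.Zelazko type; see~\cite{MR} for such results on the disk.

Fix $\zeta\in X$ and define $\Lambda(H_\psi)=H_{\hat K\psi}(\zeta)$. Restrict $\Lambda$ to the span of $\xi^{-N},\dots,\xi^N$, with $N\ge1$. By hypothesis $\Lambda(1)\ne0$, and every element of $\ker\Lambda$ vanishes somewhere on $X$.

These elements have a common zero on $X$. Otherwise take a nonzero $P_1\in\ker\Lambda$, and then $P_2\in\ker\Lambda$ that vanishes at none of the finitely many zeros of $P_1$ on $X$. The combination $P_2-\mu P_1$ has a zero on $X$ only if $\mu\in(P_2/P_1)(X)$. This set has zero area, so some $\mu$ gives a contradiction.

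Call the common zero $\tau(\zeta)$. Then $\Lambda$ is a multiple of evaluation at $\tau(\zeta)=\Lambda(\xi)/\Lambda(1)$, a point independent of $N$. Let $h_n$ be the image of $\xi^n$ under $\hat K$. We have shown that $h_n=h_0\tau^n$ on $X$, where $\tau=h_1/h_0$. This identity extends to $\mathbb C^*$. Since $h_n$ is holomorphic for all $n\in\Z$, the function $\tau$ has neither zeros nor poles.

The harmonic function $\ln|\tau|$ takes integer values on $X$, so it is constant on each circle of $X$. The maximum principle on the annulus between two of these circles gives $\ln|\tau|=k\ln|\xi|+\beta$ with $k,\beta\in\Z$. Thus $\tau=b\xi^k$ with $|b|=e^\beta$. By continuity, $H_{\hat K\psi}(\xi)=h_0(\xi)H_\psi(b\xi^k)$ for all $\psi$. Boundedness of $\hat K$ and Eq.~\eqref{eq:eval} imply
\begin{equation}
|h_0(\xi)|\le Ce^{[x^2-(kx+\beta)^2]/2},\qquad|\xi|=e^x .
\end{equation}
If $|k|\ge2$, this forces $h_0=0$, which is excluded. If $k=0$, the range of $\hat K$ is one-dimensional. If $k=\pm1$, Liouville's theorem gives $h_0\propto\xi^{-k\beta}$, and $\hat K$ is a multiple of $\hat D$ or $\hat D\hat\Pi$.

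\subsection{Density of zeros}\label{app:density}

Let $\Omega(x)$ and $J(x)$ be the maximum and the mean of $\ln|H_\psi|$ on $|\xi|=e^x$. Both are convex, and $J\le\Omega$. Jensen's formula gives $J'(x)=\operatorname{sgn}(x)\mathcal N(x)+O(1)$.

If $|\psi_n|\le Ce^{-an^2/2}$ with $a\ge0$, summing the series gives $\Omega(x)\le x^2/[2(1+a)]+C$. If $\Omega(x)\le bx^2/2+C$ with $b>0$, Cauchy's estimate at $x=n/b$ gives $|\psi_n|\le Ce^{-(1/b-1)n^2/2}$. Hence $\limsup2\Omega(x)/x^2=1/(1+\kappa)$.

Now apply the subharmonic inequality on the annulus between heights $x-1$ and $x+1$, at a point where $\ln|H_\psi|=\Omega(x)$. The harmonic measure of each boundary circle has mass $1/2$. Its density with respect to $d\phi/2\pi$ is at least $c/2$, with $c\in(0,1]$ independent of $x$. Therefore
\begin{equation}\label{eq:harm}
2\Omega(x)\le\sum_\pm\big[(1-c)\,\Omega(x\pm1)+c\,J(x\pm1)\big].
\end{equation}
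Divide by $x^2$ and take upper limits. This shows that $J/x^2$ and $\Omega/x^2$ have the same upper limit, so $\delta=1/(1+\kappa)$.

If $|\psi_n|=e^{-n^2/2+O(1+|n|)}$, summation and Cauchy's estimate give $\Omega(x)=x^2/4+O(|x|)$. Equation~\eqref{eq:harm} bounds $c(\Omega-J)$ by a second difference of $\Omega$, so $J(x)=x^2/4+O(|x|)$ as well. By convexity, $J'(x)$ lies between the backward and forward difference quotients of step $\sqrt{|x|}$. Both equal $x/2+O(\sqrt{|x|})$, which completes Result~3.

\section{Minimizers and stationary states}

\subsection{Existence}\label{app:exist}

We prove the following compactness statement. \textit{Let $\psi^k$ be a minimizing sequence of pure states, each displaced so that its largest coefficient in modulus is at $n=0$. Then a subsequence converges in norm to a minimizer.}

For $r\ge1$ one has $e^{-S_r(\psi^k)}\le\sup Q_{\psi^k}\le(\sum_ng_n)^2|\psi^k_0|^2$. A subsequence therefore converges weakly to some $\psi$ with $m=\|\psi\|^2>0$. Then $\|\psi^k-\psi\|^2\to1-m$, and $F_k=F_{\psi^k}$ converges pointwise to $F=F_\psi$.

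We use the argument of Brezis and Lieb~\cite{BL}. Let $j(w)=|w|^{2r}$ for $r>1$, and $j(w)=|w|^2(4-\ln|w|^2)$ for $r=1$. On $|w|\le4$, the function $j$ increases with $|w|$ and $j(w)/|w|^{2r}$ does not increase. Distinguishing whether $|b|/|a|$ is small or not, we get for each $\epsilon>0$
\begin{equation}
|j(a+b)-j(a)|\le\epsilon j(a)+C_\epsilon j(b),\qquad|a|,|b|\le2 .
\end{equation}
By Fatou's lemma $j(F)$ is integrable. Also $j(F_k-F)\le4^r[j(F_k)+j(F)]$, so its integral stays bounded. The positive part of
\begin{equation}
|j(F_k)-j(F_k-F)-j(F)|-\epsilon j(F_k-F)
\end{equation}
tends to zero pointwise and is at most $(1+C_\epsilon)j(F)$. Dominated convergence, followed by $\epsilon\to0$, gives
\begin{equation}\label{eq:BL}
\int_Xj(F_k)=\int_Xj(F)+\int_Xj(F_k-F)+o(1).
\end{equation}

For $r>1$, homogeneity turns Eq.~\eqref{eq:BL} into $1\le m^r+(1-m)^r$. For $r=1$, a vector of squared norm $t$ has $\int_Xj\ge t[4+s_1(\infty)-\ln t]$, and we obtain $0\ge-m\ln m-(1-m)\ln(1-m)$. In both cases $m=1$. The convergence is thus in norm. The limit is a minimizer, by Eq.~\eqref{eq:BL} for $r>1$ and by Fatou's lemma for $r=1$.

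If a mixed state were optimal, equality in Jensen's inequality would force all eigenvectors in its support to have the same Husimi distribution. This is impossible, because $Q$ determines the state. Result~4(a) follows.

\subsection{No stationary state has finite positive rank}\label{app:finite}

Suppose $\psi$ satisfies Eq.~\eqref{eq:EL} and has finite rank $N\ge1$. After a displacement, $H_\psi$ is proportional to
\begin{equation}
H(\xi)=\prod_j(\xi-\xi_j)^{m_j},\qquad\sum_jm_j=N,
\end{equation}
with distinct $\xi_j\ne0$. Then $T_n(\psi)=0$ for $n>N$. Put $\sigma=r-1$. Using $g_{n-\ell}=g_\ell e^{n\ell-n^2/2}$ and taking complex conjugates, we get
\begin{equation}\label{eq:moments}
\sum_\ell g_\ell^{2r}\oint_{|\xi|=e^\ell}\xi^n\,|H|^{2\sigma}\bar H\,\frac{d\xi}{2\pi i\xi}=0,\qquad n>N .
\end{equation}
For $r=1$, replace $|H|^{2\sigma}$ by $\ln|H|^2$. The terms of $\ln Q$ that do not depend on $\phi$ drop out, since $\xi^n\bar H$ has only positive frequencies.

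Call a zero $\xi_j$ \textit{branching} if $r=1$ or $m_j\sigma\notin\Z$.

\medskip\noindent\textit{Case 1: no zero is branching.} Then $r>1$ and $|H|^{2\sigma}=|P|^2$, where $P=\prod_j(\xi-\xi_j)^{m_j\sigma}$ is a polynomial. Take $n=Nr$, an integer larger than $N$. Only the lowest frequency of $P\,\overline{PH}$ contributes. The left side of Eq.~\eqref{eq:moments} equals $P(0)\sum_\ell g_\ell^{2r}e^{2Nr\ell}\ne0$, a contradiction. This is the degree argument of~\cite{ABN}.

\medskip
In the remaining cases, let $R_0$ be the largest modulus of a branching zero. Let $R_1$ be the largest radius $e^\ell$ strictly below $R_0$. The circles of radius at most $R_1$ contribute $O(R_1^n)$ to Eq.~\eqref{eq:moments}. With principal branches, define
\begin{equation}
B(\zeta)=\prod_j(1-\bar\xi_j\zeta)^{m_jr},\qquad
U(\xi)=\sum_{e^\ell\ge R_0}g_\ell^{2r}e^{2Nr\ell}B(e^{-2\ell}\xi).
\end{equation}
The function $U$ is holomorphic in $|\xi|<R_0$ and continuous on the closed disk. Moreover $U(0)>0$, so the outer circles cannot cancel one another.

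\medskip\noindent\textit{Case 2: $r>1$ and some zero is branching.} Let $A(\xi)=\prod_j(1-\xi_j/\xi)^{m_j\sigma}$. It is holomorphic for $|\xi|>R_0$ and continuous for $|\xi|\ge R_0$. On a circle $|\xi|=R\ge R_0$ we have $\bar\xi=R^2/\xi$, and hence
\begin{equation}
|H|^{2\sigma}\bar H=R^{2Nr}\xi^{-N}A(\xi)B(\xi/R^2).
\end{equation}
The right side is holomorphic for $R_0<|\xi|<R$ and continuous up to the boundary. We may thus move each outer contour to $|\xi|=R_0$. Equation~\eqref{eq:moments} becomes
\begin{equation}\label{eq:decay}
\oint_{|\xi|=R_0}\xi^kA(\xi)U(\xi)\frac{d\xi}{2\pi i\xi}=O(R_1^k),\qquad k\ge1 .
\end{equation}

The negative-frequency part of $AU$ on this circle therefore converges in $|\xi|>R_1$. The remainder is continuous and has no negative frequencies, so it extends holomorphically to the disk. Hence $AU$ is the continuous boundary value of a single-valued holomorphic function $f$ on $R_1<|\xi|<R_0$.

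Take a small disk around a branching zero $\xi_0$ with $|\xi_0|=R_0$, and let $D$ be its part inside $|\xi|<R_0$. The circle $|\xi|=R_0$ borders $D$ along two arcs, one on each side of $\xi_0$. Continuing $A$ through these arcs gives two zero-free holomorphic functions $A_1,A_2$ on $D$. Their ratio is $e^{\pm2\pi im_0\sigma}\ne1$.

Each difference $f-A_iU$ has zero boundary values on an arc, so it vanishes on $D$ by the reflection principle. Then $(A_1-A_2)U=0$ on $D$. This forces $U\equiv0$ and contradicts $U(0)>0$.

\medskip\noindent\textit{Case 3: $r=1$.} Let $A(\xi)=\sum_jm_j\ln(1-\xi_j/\xi)$. On $|\xi|=R\ge R_0$,
\begin{equation}
\ln|H|^2=2N\ln R+A+\bar A,\qquad\bar H=R^{2N}\xi^{-N}B(\xi/R^2).
\end{equation}
The series of $A$ in powers of $1/\xi$ converges in $L^2$ on each of these circles. Since $\bar A$ has only positive frequencies, only $A$ contributes to Eq.~\eqref{eq:moments}. We obtain Eq.~\eqref{eq:decay} again, now with $U$ a nonzero polynomial.

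The Laurent series of $AU$ therefore converges for $R_1<|\xi|<\infty$. So $A=(AU)/U$ extends meromorphically to a neighborhood of an outermost zero $\xi_0$. This is impossible, because $A'$ has residue $m_0\ne0$ there.

\subsection{Wrapped coherent states for $r=1$ and noninteger $r$}\label{app:coherent}

For $\psi=g$, completing the square gives
\begin{equation}
F_g=\varpi^{-1}e^{-\ell^2/4}e^{i\ell\phi/2}\theta_\ell(\phi),\qquad
\theta_\ell(\phi)=\sum_{k\in\Z+\ell/2}e^{-k^2}e^{ik\phi}.
\end{equation}
For even $\ell$, $\theta_\ell$ is the Jacobi function $\vartheta_3(\phi/2,e^{-1})$, which is positive. For odd $\ell$ it is $\vartheta_2(\phi/2,e^{-1})$, which is real and has one simple zero in $[0,2\pi]$, at $\phi=\pi$.

Let $p=2r-1$. For $k\in\frac12\Z$ define
\begin{equation}
b_k=\int_0^{2\pi}e^{-ik\phi}\,|\theta_{2k}|^{p-1}\theta_{2k}\,\frac{d\phi}{2\pi},
\end{equation}
with $|\theta|^{p-1}$ replaced by $\ln\theta^2$ when $r=1$. The integrand is $2\pi$-periodic, and the $b_k$ are bounded. For integer $k$ they decay faster than any power.

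For half-integer $k$ the only singularity is at $\phi=\pi$. We use the standard asymptotics~\cite{Lighthill}, valid as $k\to+\infty$ for smooth compactly supported $h$:
\begin{align}
\int h(u)\operatorname{sgn}(u)|u|^{2r-1}e^{-iku}du&=\big[-2i\,\Gamma(2r)\sin(\pi r)\,h(0)+o(1)\big]k^{-2r},\\
\int h(u)\,u\ln(u^2)\,e^{-iku}du&=\big[2\pi i\,h(0)+o(1)\big]k^{-2}.
\end{align}
They give $b_k=[\beta+o(1)]e^{-i\pi k}k^{-2r}$, with $\beta\ne0$ for the orders considered here.

Put $y=n/(p+2)$. Completing the square in Eq.~\eqref{eq:EL} gives
\begin{equation}\label{eq:Tcoh}
\frac{T_n(g)}{g_n}=\varpi^{-p}e^{n^2/(p+2)}\sum_\ell e^{-(p+2)(\ell/2-y)^2}b_{n-\ell/2}+O(n^2).
\end{equation}
The error occurs only for $r=1$, from the part of $\ln Q$ that does not depend on $\phi$. As $n\to+\infty$, the even values of $\ell$ and those with $|\ell-2y|>\sqrt n$ are negligible in the sum. Its modulus is therefore $[c|\chi(y)|+o(1)]n^{-2r}$, where
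\begin{equation}
\chi(y)=\sum_{j\in\Z}(-1)^je^{-(p+2)(j+1/2-y)^2}=-\chi(y+1).
\end{equation}

For $y\in[1/3,2/3]$, the alternating series bound gives $\chi(y)\ge e^{-(p+2)/36}-2e^{-25(p+2)/36}>0$. Since $y$ advances in steps of at most $1/3$, it falls in this interval modulo one for infinitely many $n$. Along these $n$ the ratio~\eqref{eq:Tcoh} is unbounded. So Eq.~\eqref{eq:EL} fails, which completes Result~4(c).

\section{The rank--localization law}\label{app:integer}

Unless stated otherwise, $r\ge2$ is an integer. Let $M_N=e^{(1-r)s_r(N)}\le1$ be the maximum of $I_r$ at rank at most $N$.

\subsection{Support of the optimal states}\label{app:support}

Let $\mu$ be the common mean of $\bm m$ and $\bm n$ in Eq.~\eqref{eq:kernel}. Then
\begin{equation}\label{eq:W}
W=\varpi^{-r}e^{-V/2}\Theta(\mu),\qquad V=\sum_i\big[(m_i-\mu)^2+(n_i-\mu)^2\big],\qquad\Theta(\mu)=\sum_\ell e^{-r(\ell-\mu)^2}.
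\end{equation}
Poisson summation gives $\Theta(\mu)\le\Theta(0)$. If $\epsilon$ is the distance from $\mu$ to $\Z$, then $V\ge2r\epsilon^2$, and
\begin{equation}
\Theta(\mu)=e^{-r\epsilon^2}\sum_\ell e^{-r\ell^2}\cosh(2r\ell\epsilon)\ge e^{-V/2}\Theta(0).
\end{equation}
For an integer $d\ge2$ it follows that
\begin{equation}\label{eq:compress}
W(d\bm m,d\bm n)\le\varpi^{-r}e^{-2V}\Theta(0)\le e^{-V}W(\bm m,\bm n).
\end{equation}

Let $\psi$ attain $M_N$, with $1\le N\le\infty$. Since $W>0$, the state with coefficients $|\psi_n|$ attains it too, so assume $\psi_n\ge0$. Choose a window $\mathcal W$ of $N+1$ consecutive integers containing the support, with $\mathcal W=\Z$ if $N=\infty$. Variations inside the window give
\begin{equation}\label{eq:ELN}
T_n(\psi)=M_N\psi_n,\qquad n\in\mathcal W .
\end{equation}

We claim that the support is all of $\mathcal W$. By Eq.~\eqref{eq:onezero} it has at least two points; let $d$ be their smallest distance. If $x,y,z$ are in the support, the term $\bm m=(x,y,z,\dots,z)$, $\bm n=(x+y-z,z,\dots,z)$ shows that $T_{x+y-z}>0$. By Eq.~\eqref{eq:ELN}, the support is closed under steps $\pm d$ inside $\mathcal W$. After a displacement it therefore equals $d\Z\cap\mathcal W$.

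If $d\ge2$, the state with coefficients $\psi_{dn}$ has rank at most $N$, and by Eq.~\eqref{eq:compress} it has strictly larger $I_r$. Hence $d=1$, as claimed. Every optimal pure state thus has rank exactly $N$, which proves Result~5(a).

For a global maximizer with complex coefficients, every term of Eq.~\eqref{eq:kernel} must be nonnegative. In particular $\psi_{n+1}\psi_{n-1}\bar\psi_n^{\,2}>0$ for all $n$. Its phases are then affine in $n$, and a displacement and a global phase remove them.

\subsection{Lower bound on the coefficients}

Let $\psi\ge0$ attain $M_N$, and suppose $\psi_{-1},\psi_0,\psi_1\ge\eta>0$. We show that
\begin{equation}\label{eq:lower}
T_n(\psi)\ge e^{-n^2/2-2C|n|}
\end{equation}
for all $n$ with $|n|\ge2$ that lie in $\mathcal W$ or next to it. The constant $C$ depends only on $r$ and $\eta$.

Let $u_n=e^{n^2/2}\psi_n$ and take $n\ge2$; negative $n$ are treated in the same way. In $T_n$, keep a single term with $\bm n=(n,0,\dots,0)$ and $m_i\in\{\lfloor n/r\rfloor,\lceil n/r\rceil\}$. For this term $V=\sum m_i^2+n^2-2n^2/r$ and $\sum m_i^2\le n^2/r+r/4$. Since $\Theta$ is bounded below,
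\begin{equation}
e^{n^2/2}T_n\ge c\prod_{i:\,m_i\ge1}u_{m_i},
\end{equation}
where $c$ absorbs the factors $\psi_0\ge\eta$.

All $m_i$ are smaller than $n$, so at least two of them are nonzero. Choose $C>0$ with $e^{-C}\le\min(c,\eta)$. Assume inductively that $u_m\ge e^{-C(2m-1)}$ for $1\le m<n$, which holds for $m=1$. Then
\begin{equation}
e^{n^2/2}T_n\ge c\,e^{-C(2n-2)}\ge e^{-C(2n-1)} .
\end{equation}
If $n\in\mathcal W$, Eq.~\eqref{eq:ELN} gives $\psi_n\ge T_n$, and the induction continues. This proves Eq.~\eqref{eq:lower}.

\subsection{Upper bound on the coefficients}

Let $\psi$ be a global maximizer, at first for any real $r>1$, and let $p=2r-1$. As for the cubic equation on the plane~\cite{GGT}, we start from a weak decay estimate and improve it through the equation. Write $*$ for convolution on $\Z$. Equation~\eqref{eq:EL} and Jensen's inequality give
\begin{equation}\label{eq:conv}
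|\psi|\le C\,g*(g*|\psi|)^p\le C\,g*g*|\psi|^p .
\end{equation}

The bounded weight $w_n=e^{2\min(|n|,R)}$ satisfies $w_n\le e^{2|n-m|}w_m$. Hence $\sup w|\psi|\le C_1\sup w|\psi|^p$, with $C_1$ independent of $R$. Choose $n_0$ such that $C_1|\psi_n|^{p-1}\le1/2$ for $|n|>n_0$. Then $\sup w|\psi|\le C_1e^{2n_0}$. Letting $R\to\infty$ gives $|\psi_n|\le Ce^{-2|n|}$. In particular
\begin{equation}
Z(t)=\sum_n|\psi_n|e^{tn}
\end{equation}
is bounded for $|t|\le1$.

Now let $r$ be an integer. Insert Eq.~\eqref{eq:W} into Eq.~\eqref{eq:EL}, bound $|\psi_{n_j}|$ by one, and drop the $\bm m$ part of $V$. This gives
\begin{equation}
Z(t)\le C\sum_{\bm m}e^{t\mu}\prod_i|\psi_{m_i}|\sum_{n_1+\dots+n_r=r\mu}e^{t(n_1-\mu)-\frac12\sum_j(n_j-\mu)^2}.
\end{equation}
The inner sum is a Gaussian sum over a translate of a fixed lattice in the hyperplane $\sum_jv_j=0$. The projection of $(1,0,\dots,0)$ on this hyperplane has squared length $1-1/r$. The inner sum is therefore at most $Ce^{(1-1/r)t^2/2}$, and the remaining sum over $\bm m$ equals $Z(t/r)^r$.

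With a suitable constant $C_2$, the function $Y(t)=C_2e^{-t^2/2}Z(t)$ thus satisfies
\begin{equation}
Y(t)\le Y(t/r)^r .
\end{equation}
Iterating until the argument lies in $[-1,1]$ gives $Y(t)\le e^{C(1+|t|)}$. Hence
\begin{equation}\label{eq:upper}
|\psi_n|\le e^{-n^2}Z(n)\le e^{-n^2/2+C(1+|n|)} .
\end{equation}
Together with Appendix~\ref{app:support}, Eq.~\eqref{eq:lower} and Result~3, this proves Result~5(c).

For real $r>1$, the first inequality in Eq.~\eqref{eq:conv} and $\sum x_\ell^p\le(\sum x_\ell)^p$ give $Z(t)\le Ce^{(1+1/p)t^2/2}Z(t/p)^p$. Put $a=r/(r-1)$. Then $Y(t)=C_2e^{-at^2/2}Z(t)$ satisfies $Y(t)\le Y(t/p)^p$. The same iteration, used at $t=n/a$, yields
\begin{equation}\label{eq:upperreal}
|\psi_n|\le e^{-(1-1/r)n^2/2+C(1+|n|)} .
\end{equation}

\subsection{The entropy gaps}

For a finitely supported unit vector $\chi$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
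\Big|\sum_n\bar\chi_nT_n(\psi)\Big|\le I_r(\chi)^{1/(2r)}I_r(\psi)^{1-1/(2r)} .
\end{equation}

For the upper bound, let $\psi$ be a global maximizer and $\chi$ its normalized truncation to $|n|\le N/2$. Equations~\eqref{eq:EL} and~\eqref{eq:holder} give
\begin{equation}
\frac{M_N}{M_\infty}\ge\Big(1-\sum_{|n|>N/2}|\psi_n|^2\Big)^r .
\end{equation}
For large $N$, Eq.~\eqref{eq:upper} now gives the last inequality of Eq.~\eqref{eq:law}, and Eq.~\eqref{eq:upperreal} gives Eq.~\eqref{eq:realr}.

For the lower bound, let $\psi^N\ge0$ attain $M_N$, with its largest coefficient at $n=0$. Since $M_N\to M_\infty$, Appendix~\ref{app:exist} shows that every subsequence has a further subsequence converging to a nonnegative global maximizer. All coefficients of that limit are positive, by Appendix~\ref{app:support}. Hence there is $\eta>0$ such that $\psi^N_{-1},\psi^N_0,\psi^N_1\ge\eta$ for all large $N$.

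The support of $\psi^N$ consists of $N+1$ consecutive integers, including $0$ and $\pm1$. One of its two neighbors $n$ therefore satisfies $2\le|n|\le N/2+1$. Take $\chi$ proportional to $M_N\psi^N+T_n(\psi^N)\ket n$, a state of rank $N+1$. By Eq.~\eqref{eq:ELN}, the left side of Eq.~\eqref{eq:holder} equals $(M_N^2+T_n^2)^{1/2}$. Using Eq.~\eqref{eq:lower},
\begin{equation}
\Big(\frac{M_{N+1}}{M_N}\Big)^{1/r}\ge1+\frac{T_n^2}{M_N^2}\ge1+e^{-N^2/4-CN}.
\end{equation}
Taking logarithms gives the first inequality of Eq.~\eqref{eq:law} for large $N$. The finitely many remaining gaps are finite, and positive by Result~5(a), so enlarging $C$ covers all $N\ge1$.

\begin{thebibliography}{99}

\bibitem{Majorana} E. Majorana, Atomi orientati in campo magnetico variabile, Nuovo Cimento \textbf{9}, 43 (1932).

\bibitem{Wehrl} A. Wehrl, On the relation between classical and quantum-mechanical entropy, Rep. Math. Phys. \textbf{16}, 353 (1979).

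\bibitem{Kowalski} K. Kowalski, J. Rembieli\'nski, and L. C. Papaloucas, Coherent states for a quantum particle on a circle, J. Phys. A \textbf{29}, 4149 (1996).

\bibitem{Fabre23} N. Fabre, A. B. Klimov, R. Murenzi, J.-P. Gazeau, and L. L. S\'anchez-Soto, Majorana stellar representation of twisted photons, Phys. Rev. Res. \textbf{5}, L032006 (2023).

\bibitem{Chabaud} U. Chabaud, D. Markham, and F. Grosshans, Stellar representation of non-Gaussian quantum states, Phys. Rev. Lett. \textbf{124}, 063605 (2020).

\bibitem{Lieb} E. H. Lieb, Proof of an entropy conjecture of Wehrl, Commun. Math. Phys. \textbf{62}, 35 (1978).

\bibitem{Carlen} E. A. Carlen, Some integral identities and inequalities for entire functions and their application to the coherent state transform, J. Funct. Anal. \textbf{97}, 231 (1991).

\bibitem{LiebSolovej} E. H. Lieb and J. P. Solovej, Proof of an entropy conjecture for Bloch coherent spin states and its generalizations, Acta Math. \textbf{212}, 379 (2014).

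\bibitem{Frank} R. L. Frank, Sharp inequalities for coherent states and their optimizers, arXiv:2210.14798.

\bibitem{Fabre26} N. Fabre, On the zeros of the stellar representation in the discrete cylinder, arXiv:2608.15237.

\bibitem{Zlotak} A. Zlotak, N. Fabre, and R. Murenzi, Stellar representation of Gottesman--Kitaev--Preskill states on the double discrete cylinder, arXiv:2610.37831.

\bibitem{Nicola} F. Nicola, The wave function of stabilizer states and the Wehrl conjecture, arXiv:2406.06173.

\bibitem{ABN} A. Aftalion, X. Blanc, and F. Nier, Vortex distribution in the lowest Landau level, arXiv:cond-mat/0508521.

\bibitem{GGT} P. G\'erard, P. Germain, and L. Thomann, On the cubic lowest Landau level equation, arXiv:1709.04276.

\bibitem{GST} P. Germain, V. Schwinte, and L. Thomann, On the stability of the Abrikosov lattice in the lowest Landau level, arXiv:2404.06085.

\bibitem{BergPedersen} C. Berg and H. L. Pedersen, with an appendix by W. Hayman, Logarithmic order and type of indeterminate moment problems, in \textit{Difference Equations, Special Functions and Orthogonal Polynomials} (World Scientific, 2007).

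\bibitem{Schupp} P. Schupp, On Lieb's conjecture for the Wehrl entropy of Bloch coherent states, arXiv:math-ph/9902017.

\bibitem{MR} J. Mashreghi and T. Ransford, A Gleason--Kahane--\.Zelazko theorem for modules and applications to holomorphic function spaces, Bull. London Math. Soc. \textbf{47}, 1014 (2015).

\bibitem{BL} H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. \textbf{88}, 486 (1983).

\bibitem{Lighthill} M. J. Lighthill, \textit{Introduction to Fourier Analysis and Generalised Functions} (Cambridge University Press, 1958), Chaps.~3 and~4.

\end{thebibliography}

\end{document}
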